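\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{braket,amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\no}[1]{{:}#1{:}}

\title{\boldmath Virasoro and BMS$_3$ coadjoint modules to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In this paper, we extend the one-loop construction of modules from coadjoint orbits of asymptotic symmetry groups to all loop orders. For a graded symmetry algebra, we reduce the quantization around a constant orbit to finitely many equations attached to its stabilizer, and we solve them when the stabilizer is semisimple or one-dimensional. The Virasoro generators are thereby expressed through free oscillators and a commuting copy of the stabilizer. We obtain the Hamiltonian in closed form and find that it is free on every constant orbit, whether or not it is bounded from below. Every irreducible $sl_2$ module yields an irreducible Virasoro module over formal series in $c^{-1/2}$, and the principal series describes the non-constant orbits near the exceptional ones. For BMS$_3$, the Poincar\'e algebra takes the place of $sl_2$, and the results for constant orbits are exact at finite central charges.
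}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Einstein gravity in three dimensions has no local excitations, and its perturbative dynamics is carried by boundary gravitons. They are generated by the asymptotic symmetries, which form two Virasoro algebras in AdS$_3$ \cite{BH} and the BMS$_3$ algebra in flat space \cite{BC}. The boundary gravitons around a given solution fill a coadjoint orbit, so quantizing them amounts to attaching a module to that orbit.

The Virasoro orbits were classified in \cite{LP}. Witten \cite{Witten} related the constant orbits, namely those with a constant representative, to highest-weight modules. The exceptional orbits with stabilizer $SL^{(k)}(2,\mathbb R)$ are the delicate ones, since for $k\geq2$ their Hamiltonian is unbounded from below. Raeymaekers \cite{Raey} set up a $1/c$ expansion on them, computed the one-loop energy, and matched it to a degenerate weight. Characters have also been obtained by localization \cite{CJ,EFP}, and the Schwarzian theory on non-constant orbits was studied in \cite{Maxfield}. In the flat case, the orbits correspond to induced representations \cite{BO,CGOR}. For bounded Hamiltonians, the orbit path integral is known to be one-loop exact \cite{CJPRS,SY}.

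Recently, Mao and Mao \cite{MM} treated all constant Virasoro and BMS$_3$ orbits in a uniform way. They expand the geometric action to quadratic order, rotate the contour of the negative modes, and discard the stabilizer. A Euclidean half-line path integral then prepares the reference state of the module. Their construction stops at one loop. It leaves open whether the unbounded orbits receive higher-loop corrections, and it does not quantize the non-constant orbits. One may also ask whether the prescription always has a consistent continuation to higher orders, and whether that continuation is unique.

In this work, we answer these questions to all orders of perturbation theory, using the operator formalism. We show that the quantizations around a constant orbit are the representations of a finitely generated algebra attached to the stabilizer. The one-loop prescription can be anomalous in general, but no anomaly occurs for a semisimple stabilizer. Near the $k$-th exceptional orbit, the Virasoro generators become normal-ordered series in free oscillators and in $sl_2$ generators $J_0,J_{\pm1}$ that commute with them. The Hamiltonian is
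\begin{equation}\label{eq:main}
\mathcal L_0=-\frac{ck^2}{24}+\frac{(k-1)(13k+1)}{24}+t\Big(C-\frac{k^2-1}{4}\Big)+kJ_0+\mathcal N .
\end{equation}
Here $C$ is the $sl_2$ Casimir, $\mathcal N$ is the oscillator level, and $t=-6/c+O(c^{-2})$ solves $c=13-6t-6/t$. The trivial $sl_2$ module gives the unique completion of the module in \cite{MM}, and higher loops change only its ground-state energy. Every other irreducible $sl_2$ module gives an irreducible Virasoro module as well, including modules for non-constant orbits. From the classical limit of these formulas, we derive a parallel realization of BMS$_3$ in terms of the Poincar\'e algebra.

The method has finite-dimensional ancestors. These are Weinstein's splitting and formal linearization of Poisson structures \cite{Weinstein}, and Losev's decomposition of a completed enveloping algebra into a Weyl algebra and a slice algebra \cite{Losev}. The recursion is modelled on that of Fedosov \cite{Fedosov}. Pham \cite{Pham} obtained homomorphisms of a related form for orbits of local functionals, which are different from the orbits considered here. Nonlinear redefinitions that decouple the Poincar\'e algebra are known for BMS algebras in higher dimensions \cite{FH}, and free-field realizations of BMS$_3$ appear in \cite{Afshar}. The highest-weight and induced modules that we recover are known, as is the irreducibility criterion for the latter \cite{CGLZZ}. To our knowledge, the new results are the all-order decomposition in infinite dimensions, the classification of quantizations, the operator identity \eqref{eq:main} with its BMS$_3$ analogue, and the resulting modules for non-constant orbits.

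Section \ref{sec:generic} defines the loop expansion, and section \ref{sec:all} solves it for a general graded algebra. Sections \ref{sec:vir} and \ref{sec:bms} treat the Virasoro and BMS$_3$ cases. Section \ref{sec:conclusion} discusses the scope of the results. The appendices justify the infinite sums and prove irreducibility.

\section{Generic discussion on the loop expansion}\label{sec:generic}

Let $\g=\bigoplus_{n\in\mathbb Z}\g_n$ be a complex graded Lie algebra with $\dim\g_n<\infty$. A point on a coadjoint orbit of a central extension of $\g$ defines a two-cocycle $\omega$ on $\g$, the Kirillov--Kostant form at that point. We call the point constant if $\omega(\g_m,\g_n)=0$ for $m+n\neq0$. Its stabilizer
\begin{equation}
\s=\{y\in\g\ |\ \omega(y,\cdot)=0\}
\end{equation}
is then a graded subalgebra. We assume that $\s$ is finite-dimensional and contains $\g_0$. We fix a graded complement $\m$ with homogeneous bases $e_i,e^i$ such that $\omega(e_i,e^j)=\delta_i^j$. The letters $u,v,w$ denote elements of $\g$, and $y,z$ denote elements of $\s$.

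The Darboux coordinates at the reference point are quantized by oscillators $a(u)$, linear in $u$, with
\begin{equation}
[a(u),a(v)]=\omega(u,v),\qquad a(\s)=0 .
\end{equation}
Oscillators of positive degree annihilate the vacuum $\ket0$, and those of negative degree generate the Fock space $F$. This is the polarization selected by the half-line path integral in the Virasoro case \cite{MM}. We also allow internal degrees of freedom, described by a graded unital algebra $B$ that commutes with the oscillators. The prescription of discarding the stabilizer corresponds to $B=\mathbb C$.

Consider formal sums of normal-ordered oscillator monomials with coefficients in $B$, homogeneous in the total degree. We say that such a sum is bounded by $d$ if each term has at most $d$ oscillators and a coefficient whose degree lies in $[-d,d]$. The bounded sums span an associative algebra $\mathcal A(B)$, which acts on $N\otimes F$ for every $B$-module $N$; see appendix \ref{app:series}. A \emph{cochain} is an alternating, degree-preserving multilinear map from $\g$ to $\mathcal A(B)$ whose values have a common bound.

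Let $\eps^2$ be the loop-counting parameter. After subtracting their classical values, the charges have an expansion
\begin{equation}\label{eq:ansatz}
\rho=\eps^{-1}a+\varrho,\qquad \varrho=\sum_{r\geq0}\eps^r\rho_r ,
\end{equation}
where the $\rho_r$ are one-cochains. The first term is the linearized charge. The quadratic charges in the Gaussian path integral belong to $\rho_0$, and the remaining terms are interactions. We call $\rho$ a \emph{quantization} if it represents the symmetry algebra, namely if
\begin{equation}\label{eq:R}
R(u,v):=[\rho(u),\rho(v)]-\rho([u,v])-\eps^{-2}\omega(u,v)=0 .
\end{equation}
Two quantizations are \emph{equivalent} if they are conjugate by a canonical transformation $\cdots e^{\eps^2X_2}e^{\eps X_1}$, with $X_r\in\mathcal A(B)$ of degree zero. Statements made ``to all orders'' below refer to these definitions.

\section{All-order quantization on a coadjoint orbit}\label{sec:all}

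\subsection{Reduction to the stabilizer}

We introduce two operations on cochains,
\begin{equation}
\begin{split}
\delta\eta(u_0,\dots,u_p)&=\sum_j(-1)^j[a(u_j),\eta(u_0,\dots,\widehat{u_j},\dots,u_p)],\\
\delta^*\eta(u_2,\dots,u_p)&=\sum_i\no{a(e^i)\,\eta(e_i,u_2,\dots,u_p)} .
\end{split}
\end{equation}
On normal-ordered sums, $[a(e_i),\cdot\,]$ is the derivative with respect to $a(e^i)$. Thus $\delta$ is the de Rham differential in the oscillators, and $\delta^*$ is the contraction with the Euler vector field. Both square to zero, and $\delta\delta^*+\delta^*\delta=\mathsf n$, where $\mathsf n$ counts the oscillators plus the arguments in $\m$.

Let $\Pi$ be the projection onto $\mathsf n=0$. It restricts the arguments to $\s$ and drops all terms containing oscillators. Set $\kappa=\delta^*/\mathsf n$ for $\mathsf n>0$ and $\kappa=0$ for $\mathsf n=0$. Then
\begin{equation}\label{eq:hodge}
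1=\Pi+\delta\kappa+\kappa\delta,\qquad \kappa^2=\Pi\kappa=\kappa\Pi=\Pi\delta=\delta\Pi=0 .
\end{equation}

We first fix the canonical transformations. Conjugation by $e^{\eps^{r+1}X}$ preserves the orders below $\eps^r$ and replaces $\rho_r$ by $\rho_r-\delta X$. For $X=\kappa\rho_r$ the result is $\Pi\rho_r+\kappa\delta\rho_r$, which is annihilated by $\kappa$. Doing this for $r=0,1,\dots$ brings any quantization to the gauge $\kappa\varrho=0$.

Next, inserting \eqref{eq:ansatz} in \eqref{eq:R} gives
\begin{equation}
\eps R=\delta\varrho+S(\varrho),\qquad S(\varrho)(u,v)=-a([u,v])+\eps\big([\varrho(u),\varrho(v)]-\varrho([u,v])\big).
\end{equation}
By \eqref{eq:hodge}, a quantization in our gauge satisfies
\begin{equation}\label{eq:rec}
\varrho=\sigma-\kappa S(\varrho),
\end{equation}
where $\sigma=\Pi\varrho$ is a degree-preserving linear map $\s\to B[[\eps]]$, extended by zero on $\m$. Conversely, for any such $\sigma$, equation \eqref{eq:rec} has a unique solution, because $\varrho$ enters $S$ with a factor of $\eps$. The solution begins with
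\begin{equation}\label{eq:Q}
\varrho=\sigma+Q+O(\eps),\qquad Q(u)=\frac1{\mathsf n}\sum_i\no{a(e^i)\,a([e_i,u])},
\end{equation}
where $\mathsf n=2$ for $u\in\s$ and $\mathsf n=3$ for $u\in\m$. It obeys $\Pi\varrho=\sigma$ and $\kappa\varrho=0$. Hence $\kappa\delta\varrho=\varrho-\sigma=-\kappa S(\varrho)$, which says that $\kappa R=0$.

It remains to decide when $R$ vanishes. The Jacobi identity and the cocycle property of $\omega$ give
\begin{equation}
\sum_{\rm cyc}[\rho(u),R(v,w)]=-\sum_{\rm cyc}[\rho(u),\rho([v,w])]=\sum_{\rm cyc}R([u,v],w).
\end{equation}
This is the Bianchi identity
\begin{equation}\label{eq:bianchi}
\delta R=-\eps\,d_\varrho R,\qquad d_\varrho R(u,v,w)=\sum_{\rm cyc}\big([\varrho(u),R(v,w)]-R([u,v],w)\big).
\end{equation}
Together with \eqref{eq:hodge} and $\kappa R=0$, it yields
\begin{equation}\label{eq:RPi}
R=\Pi R-\eps\,\kappa\,d_\varrho R .
\end{equation}
Iterating \eqref{eq:RPi} shows that every coefficient of $R$ lies in the $\eps$-adically closed two-sided ideal generated by the values of $\Pi R$. The infinitely many conditions \eqref{eq:R} therefore reduce to the finitely many \emph{slice equations}
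\begin{equation}\label{eq:slice}
\Pi R(y,z)=[\sigma(y),\sigma(z)]-\sigma([y,z])+\gamma(y,z)+O(\eps)=0,
\end{equation}
where $\gamma(y,z)=\bra0[Q(y),Q(z)]\ket0$.

The recursion can be run universally, with $B$ the tensor algebra $T(\s)$ and $\sigma(y)=y$. Every other solution of \eqref{eq:rec} is obtained from this one by substitution. Define the \emph{slice algebra} $\mathcal W$ as the quotient of $T(\s)[[\eps]]$ by the closed ideal generated by \eqref{eq:slice}. We have proved the following.

\medskip\noindent
\textbf{(I)} \emph{Every degree-preserving homomorphism $\mathcal W\to B[[\eps]]$ defines a quantization, and every quantization is equivalent to one of these. Every $\mathcal W$-module $N[[\eps]]$ defines a solution of \eqref{eq:R} on $V(N)[\eps^{-1}]$, where $V(N)=(N\otimes F)[[\eps]]$.}
\medskip

All maps here are $\mathbb C[[\eps]]$-linear. The following statement is proved in appendix \ref{app:density}.

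\medskip\noindent
\textbf{(II)} \emph{The intertwiners $V(N)\to V(N')$ are exactly the maps induced by $\mathcal W$-linear maps $N[[\eps]]\to N'[[\eps]]$. If $N=N[[\eps]]/\eps N[[\eps]]$ is an irreducible $\mathcal W$-module, then $V(N)[\eps^{-1}]$ has no nonzero proper closed submodule.}
\medskip

In the latter case we call $V(N)$ irreducible.

The stabilizer cannot always be discarded. For example, let $\g$ be spanned by $y_{\pm2}$ and by $\alpha_n,\beta_n$ with $n$ odd. Take as the only nonzero brackets $[y_p,\alpha_n]=\alpha_{n+p}$ and $[y_p,\beta_n]=-\beta_{n+p}$, and as the only nonzero pairing $\omega(\alpha_m,\beta_n)=\delta_{m+n,0}$. Then
\begin{equation}
Q(y_p)=-\sum_n\no{a(\alpha_{n+p})\,a(\beta_{-n})},\qquad \gamma(y_2,y_{-2})=-1 .
\end{equation}
The slice equation reads $[\sigma(y_2),\sigma(y_{-2})]=1+O(\eps)$. It has no solution for $B=\mathbb C$, nor for any matrix algebra.

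\subsection{Solving the slice equations}\label{sec:solve}

We now assume that $H^2(\s,U(\s))=0$, where $\s$ acts on its enveloping algebra by commutators. Symmetrization splits $U(\s)$ into finite-dimensional $\s$-modules. Hence the assumption holds for semisimple $\s$ by Whitehead's lemma, which states that $H^2(\s,E)=0$ for every finite-dimensional module $E$ \cite{Jacobson}. It holds trivially if $\dim\s=1$. The same splitting shows that the assumption passes to each subspace $U_{\leq d}(\s)$ of the standard filtration.

We take $B=U(\s)$, and give weight $1$ to an oscillator and weight $2$ to an element of $\s$. A series has \emph{type} $d$ if all its terms have weight at most $d$ and a number of oscillators congruent to $d$ modulo $2$. The commutator of series of types $d$ and $d'$ has type $d+d'-2$, and $\kappa$ raises the type of a two-cochain by one. It follows from \eqref{eq:rec} that if the $\eps^r$ coefficient of $\sigma$ has type $r+2$ for all $r$, then the same holds for $\varrho$ and for $\Pi R$.

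Start from $\sigma(y)=y$, and suppose that we have reached
\begin{equation}
\Pi R=\eps^r o+O(\eps^{r+1}).
\end{equation}
For $r=0$, the obstruction $o=\gamma$ is scalar. For odd $r$, it vanishes by parity. For even $r$, it takes values in $U_{\leq r/2+1}(\s)$.

By \eqref{eq:RPi}, we also have $R=\eps^ro+O(\eps^{r+1})$. When all three arguments lie in $\s$, the left side of \eqref{eq:bianchi} vanishes, so $d_\varrho R=0$ there. Moreover, $\rho_0(y)$ is $y+Q(y)$ plus a scalar, and $Q(y)$ commutes with $U(\s)$. The leading order of $d_\varrho R=0$ therefore says that $o$ is a two-cocycle of $\s$. By assumption,
\begin{equation}
o(y,z)=[y,\tau(z)]-[z,\tau(y)]-\tau([y,z]),
\end{equation}
where $\tau$ takes values in the same subspace as $o$. We may keep only the degree-preserving part of $\tau$.

Replacing $\sigma$ by $\sigma-\eps^r\tau$ changes $\varrho$ by $-\eps^r\tau+O(\eps^{r+1})$. It thus changes $\Pi R$ by $-\eps^ro+O(\eps^{r+1})$, which removes the obstruction. By induction, we obtain a solution of \eqref{eq:slice}, and hence a homomorphism $\Sigma:\mathcal W\to U(\s)[[\eps]]$.

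Modulo $\eps$, the map $\Sigma$ shifts the generators by scalars and turns \eqref{eq:slice} into the defining relations of $U(\s)$. It is therefore bijective modulo $\eps$, and surjective by completeness. An element of its kernel has the form $\eps X$. Since the target has no torsion, $X$ is again in the kernel. So the kernel lies in $\bigcap_r\eps^r\mathcal W=0$, and we conclude:

\medskip\noindent
\textbf{(III)} \emph{If $H^2(\s,U(\s))=0$, then $\mathcal W\simeq U(\s)[[\eps]]$. There is a quantization with coefficients in $U(\s)$ in which $\rho_r$ has type $r+2$. Up to equivalence, every other quantization is obtained from it by a representation of $\s$ in $B[[\eps]]$.}

\section{Modules of the Virasoro algebra}\label{sec:vir}

Let $\g$ be the Witt algebra, $[\ell_m,\ell_n]=(m-n)\ell_{m+n}$. We write the constant representative of \cite{MM} as $2\pi b_0=-c\nu^2/24$ and set $c=12/\eps^2$. Then
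\begin{equation}
\omega(\ell_m,\ell_n)=\omega_m\delta_{m+n,0},\qquad \omega_m=m(m^2-\nu^2).
\end{equation}
Put $I=\{m\,|\,\omega_m\neq0\}$ and $a_m=a(\ell_m)$, and let $\m$ be spanned by the $\ell_m$ with $m\in I$. The stabilizer is $\mathbb C\ell_0$ unless $\nu=k$ is a positive integer, in which case it is $sl_2$. Statement (III) applies in both cases. The sign of $\omega_m$ plays no role, so the unbounded orbits $\nu^2>1$ need no separate treatment.

By \eqref{eq:R}, the operators $\mathcal L_n=\rho(\ell_n)-\frac{c\nu^2}{24}\delta_{n,0}$ satisfy
\begin{equation}
[\mathcal L_m,\mathcal L_n]=(m-n)\mathcal L_{m+n}+\frac c{12}m^3\delta_{m+n,0}.
\end{equation}
Their quadratic parts \eqref{eq:Q} are
\begin{equation}\label{eq:QVir}
Q(\ell_n)=\frac1{\mathsf n}\sum_{m\in I}\frac{m-n}{\omega_m}\no{a_{-m}a_{m+n}},\qquad \mathcal N:=Q(\ell_0)=\sum_{m\in I,\ m>0}\frac{a_{-m}a_m}{m^2-\nu^2}.
\end{equation}
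For real $\nu^2$, each step of section \ref{sec:all} commutes with the conjugation $\ell_n^\dagger=\ell_{-n}$, provided that $\tau$ is averaged with its conjugate. We may therefore assume $\mathcal L_n^\dagger=\mathcal L_{-n}$.

To find the Hamiltonian, regard $\ell_0$ as an element of $U(\s)$. Then $[\ell_0+\mathcal N,X]=-nX$ for every series $X$ of degree $n$. Since also $[\rho(\ell_0),\rho(\ell_n)]=-n\rho(\ell_n)$, the difference
\begin{equation}\label{eq:Z}
Z=\rho(\ell_0)-\ell_0-\mathcal N
\end{equation}
commutes with all $\rho(\ell_n)$. Its leading coefficient commutes with all $a_m$, so it lies in $U(\s)$. It also commutes with all $y+Q(y)$, so it is central in $U(\s)$. Subtracting it and repeating shows that \emph{every coefficient of $Z$ lies in the centre of $U(\s)$}.

\subsection{Constant orbits with stabilizer $u(1)$}

There are no slice equations, and we take $\sigma(\ell_0)=\ell_0=:J_0$. Then $Z$ equals its oscillator-free part, which is zero. To all orders,
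\begin{equation}\label{eq:generic}
\mathcal L_0=2\pi b_0+J_0+\mathcal N .
\end{equation}
For $N=\mathbb C$, the only freedom left by (III) is the number $J_0$, which renormalizes $b_0$. The evolution operator $e^{-\beta\mathcal L_0}$ is a product of harmonic oscillator factors. Thus the Gaussian amplitudes of \cite{MM} receive no corrections in these variables, and the reference state is annihilated by all $a_m$ with $m>0$. With $q=e^{-\beta}$, the character is $q^{2\pi b_0+J_0}/\prod_{m\geq1}(1-q^m)$.

\subsection{Constant orbits with stabilizer $sl^{(k)}(2,\mathbb R)$}

For $\nu=k$, the generators $J_n=\ell_{nk}/k$ with $n=0,\pm1$ satisfy $[J_m,J_n]=(m-n)J_{m+n}$. The centre of $U(\s)$ is generated by
\begin{equation}
C=J_0^2-\tfrac12(J_1J_{-1}+J_{-1}J_1).
\end{equation}
Hence each coefficient of $Z$ is a polynomial in $C$.

We first compute the leading coefficient. By \eqref{eq:QVir}, the terms of $Q(\ell_{\pm k})$ with two annihilators or two creators are
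\begin{equation}
-\frac12\sum_{p=1}^{k-1}\frac{a_{\pm p}\,a_{\pm(k-p)}}{p(k-p)} .
\end{equation}
It follows that
\begin{equation}
\gamma(\ell_k,\ell_{-k})=\frac12\sum_{p=1}^{k-1}\frac{\omega_p\,\omega_{k-p}}{p^2(k-p)^2}=\frac12\sum_{p=1}^{k-1}(k+p)(2k-p)=\frac{k(k-1)(13k+1)}{12}.
\end{equation}
The slice equation \eqref{eq:slice} for the pair $\ell_k,\ell_{-k}$ then gives
\begin{equation}\label{eq:Z0}
Z=\frac{(k-1)(13k+1)}{24}+O(\eps).
\end{equation}
This is the one-loop shift required by the degenerate weight identified in \cite{Raey}.

The higher coefficients follow from the Kac determinant \cite{KR}. It implies that a Verma module can be reducible only if its lowest $\mathcal L_0$ eigenvalue is
\begin{equation}\label{eq:Kac}
E_{p,s}=\frac{(p-st)^2}{4t}-\frac1{24}=-\frac{cp^2}{24}+\frac{13p^2-1}{24}-\frac{ps}2+\frac{s^2-p^2}4\,t
\end{equation}
for some positive integers $p,s$. The determinant formula is a polynomial identity, so this statement also holds over the field $\mathbb C((\eps))$.

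Take $N$ to be the representation of spin $j$, with $C=j(j+1)$. The eigenspaces of $kJ_0+\mathcal N$ are finite-dimensional. Counted from the lowest eigenvalue $-kj$, their dimensions have the generating function
\begin{equation}
\frac{1+q^k+\dots+q^{2jk}}{\prod_{m\neq k}(1-q^m)}=\frac{1-q^{(2j+1)k}}{\prod_{m\geq1}(1-q^m)} .
\end{equation}
The lowest state is annihilated by all $\mathcal L_n$ with $n>0$, by the grading. At level $(2j+1)k$ there is one state fewer than in the Verma module built on it. That Verma module is therefore reducible, and
\begin{equation}
-\frac{ck^2}{24}-kj+Z\big|_{C=j(j+1)}=E_{p,s}
\end{equation}
for some $p,s$. The term of order $c$ gives $p=k$. The term of order $c^0$, together with \eqref{eq:Z0}, gives $s=2j+1$.

Each coefficient of $Z$ is now known at infinitely many values of $C$, so it is determined as a polynomial. Using $s^2=4C+1$, we arrive at the following result.

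\medskip\noindent
\textbf{(IV)} \emph{For every $k\geq1$, the Hamiltonian is given by \eqref{eq:main} to all orders. Every irreducible $sl_2$ module $N$ gives an irreducible Virasoro module $V(N)$, and non-isomorphic $N$ give non-isomorphic modules.}
\medskip

For $B=\mathbb C$, the only representation of $sl_2$ is the trivial one. So the module of \cite{MM} has exactly one all-order completion, with character
\begin{equation}
\frac{q^{E_{k,1}}}{\prod_{m\neq k}(1-q^m)},\qquad E_{k,1}=-\frac{ck^2}{24}+\frac{(k-1)(13k+1)}{24}+\frac{3(k^2-1)}{2c}+\cdots .
\end{equation}
The excitation spectrum is one-loop exact. For $k\geq2$ the ground-state energy is not, and its corrections cannot be removed by any choice of ordering.

Spin $j$ gives the degenerate module of weight $E_{k,2j+1}$. These weights also arise from finite-dimensional representations through twisted Drinfeld--Sokolov reduction \cite{AF}. For $k=1$ and a module with lowest $J_0$ eigenvalue $h$, equation \eqref{eq:main} gives the plane weight $h+t\,h(h-1)$, which has the form of the KPZ relation \cite{KPZ}.

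\subsection{Non-constant orbits}\label{sec:nonconst}

To identify the orbit described by a general $N$, we take the classical limit. Let $\bar\rho_r$ be the part of $\rho_r$ of weight exactly $r+2$, with $\bar\rho_{-1}=a$. We regard it as a series in commuting variables $a_m$ and $P_n$, where $P_n$ is the symbol of $J_n$. Absorbing the usual factor of $i$, their nonzero Poisson brackets are
\begin{equation}
\{a_m,a_n\}=\omega_m\delta_{m+n,0},\qquad \{P_m,P_n\}=(m-n)P_{m+n}.
\end{equation}
The top-weight part of a commutator is the Poisson bracket. Therefore \eqref{eq:R} implies that the series
\begin{equation}\label{eq:phi}
\phi_n=\sum_{r\geq-1}\eps^r\bar\rho_r(\ell_n)-\frac{c\nu^2}{24}\delta_{n,0}
\end{equation}
satisfy
\begin{equation}\label{eq:phialg}
\{\phi_m,\phi_n\}=(m-n)\phi_{m+n}+\frac c{12}m^3\delta_{m+n,0}.
\end{equation}
This holds for every constant orbit. In the exceptional case, $\phi_{\pm k}=kP_{\pm1}+\cdots$, which is the perturbation leading to non-constant orbits in \cite{Witten,MM}. Moreover, \eqref{eq:main} becomes
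\begin{equation}\label{eq:phi0}
\phi_0=-\frac{ck^2}{24}+kP_0-\frac6c\,P\cdot P+\mathcal N,\qquad P\cdot P=P_0^2-P_1P_{-1}.
\end{equation}

The trace of the monodromy $\mathsf M$ of the Hill equation
\begin{equation}
\psi''=\frac6c\Big(\sum_n\phi_ne^{in\theta}\Big)\psi
\end{equation}
is a coadjoint invariant. Its Taylor series in $a_m,P_n$ thus Poisson commutes with all $\phi_n$. By the argument following \eqref{eq:Z}, it depends only on $P\cdot P$.

We evaluate it at $a_m=P_{\pm1}=0$. There $\phi_n=0$ for $n\neq0$ by the grading, and $\phi_0=-\frac c{24}(k-12P_0/c)^2$. The potential is constant, and we find
\begin{equation}\label{eq:mono}
\mathrm{tr}\,\mathsf M=2(-1)^k\cos\Big(\frac{12\pi}c\sqrt{P\cdot P}\Big).
\end{equation}
The one-sheeted hyperboloid $P\cdot P=-\lambda^2$ has hyperbolic monodromy, and the two halves of the null cone have parabolic monodromy. Near the $k$-th exceptional point, these are the orbits without a constant representative \cite{LP,Witten}. Order by order in $\lambda/c$, such an orbit is thus the product of an $SL(2,\mathbb R)$ orbit and the oscillators with $m\neq k$.

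The hyperboloid is quantized by the principal series
\begin{equation}
J_n\ket{\mu}=\big(\mu+n(i\lambda-\tfrac12)\big)\ket{\mu-n},\qquad \mu\in\alpha+\mathbb Z,\qquad C=-\tfrac14-\lambda^2 .
\end{equation}
It is unitary and irreducible for real $\alpha$ and $\lambda>0$. By (IV), it gives an irreducible Virasoro module, in which the basis states have energies
\begin{equation}
-\frac{ck^2}{24}+\frac{(k-1)(13k+1)}{24}-t\Big(\lambda^2+\frac{k^2}4\Big)+k\mu+\sum_{m\neq k}m\,n_m ,
\end{equation}
with occupation numbers $n_m\geq0$. The spectrum is unbounded in both directions, so the module is neither of highest nor of lowest weight. At $\lambda=0$ and $\alpha=\frac12$, the two limits of discrete series give the modules for the parabolic orbits.

\section{Modules of the BMS$_3$ algebra}\label{sec:bms}

We consider the algebra
\begin{equation}\label{eq:bms}
\begin{split}
[L_m,L_n]&=(m-n)L_{m+n}+\frac{c_1}{12}m^3\delta_{m+n,0},\\
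[L_m,M_n]&=(m-n)M_{m+n}+\frac{c_2}{12}m^3\delta_{m+n,0},\qquad [M_m,M_n]=0,
\end{split}
\end{equation}
with $c_2\neq0$, around the constant supermomentum $2\pi p_0=-c_2\nu^2/24$. The supermomenta commute and transform as a classical Virasoro coadjoint vector. We will therefore use the classical series \eqref{eq:phi} at $c=c_2$.

\subsection{The generators}

Let $\mathfrak p$ be the Lie algebra spanned by $J_n$ and $P_n$, with
\begin{equation}
[J_m,J_n]=(m-n)J_{m+n},\qquad [J_m,P_n]=(m-n)P_{m+n},\qquad [P_m,P_n]=0 .
\end{equation}
For $\nu=k$ we have $n=0,\pm1$, and $\mathfrak p$ is the three-dimensional Poincar\'e algebra. Otherwise only $n=0$ occurs. Given a $\mathfrak p$-module $N$, set
\begin{equation}
Y(N)=N\otimes\mathbb C[x_m\,|\,m\in I],\qquad a_m=\omega_m\frac{\p}{\p x_{-m}} .
\end{equation}
In this section the $a_m$ commute with each other.

Denote the variables $(a_m,P_n)$ collectively by $\zeta_i$, and the operators $(x_m,J_n)$ by $\nabla_i$. For a series $f(\zeta)$, define
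\begin{equation}
\nabla f=\sum_i\nabla_i\,\p_if ,
\end{equation}
with $\nabla_i$ standing on the left. By construction, $[\nabla_i,f]=\{\zeta_i,f\}$ and $[\nabla_i,\nabla_j]=\nabla\{\zeta_i,\zeta_j\}$. Hence $[\nabla f,g]=\{f,g\}$, and
\begin{equation}\label{eq:nabla}
[\nabla f,\nabla g]=\sum_{i,j}[\nabla_i,\nabla_j]\,\p_if\,\p_jg+\sum_i\nabla_i\big(\{\p_if,g\}+\{f,\p_ig\}\big)=\nabla\{f,g\}.
\end{equation}
These are the relations of the cotangent Lie algebroid of a Poisson structure \cite{Hueb}. The infinite sums are justified in appendix \ref{app:series}.

We now define
\begin{equation}\label{eq:LM}
M_n=\phi_n,\qquad L_n=\nabla\phi_n+c_1\,\p_c\phi_n\qquad\text{at }c=c_2,
\end{equation}
where $\p_c$ is taken at fixed $\nu$, $a_m$ and $P_n$. The $M_n$ commute, and \eqref{eq:nabla} gives
\begin{equation}
[L_m,M_n]=\{\phi_m,\phi_n\},\qquad [L_m,L_n]=(\nabla+c_1\p_c)\{\phi_m,\phi_n\}.
\end{equation}
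By \eqref{eq:phialg}, these are exactly the relations \eqref{eq:bms}.

For $\nu=k$, the zero modes follow from \eqref{eq:phi0}:
\begin{equation}\label{eq:zero}
\begin{split}
M_0&=-\frac{c_2k^2}{24}+kP_0-\frac{6}{c_2}P\cdot P+\sum_{m\in I,\ m>0}\frac{a_{-m}a_m}{m^2-k^2},\\
L_0&=-\frac{c_1k^2}{24}+kJ_0-\frac{12}{c_2}J\cdot P+\frac{6c_1}{c_2^2}P\cdot P+\sum_{m\in I,\ m>0}\frac{x_{-m}a_m+x_ma_{-m}}{m^2-k^2},
\end{split}
\end{equation}
where $J\cdot P=J_0P_0-\frac12(J_1P_{-1}+J_{-1}P_1)$. For other $\nu$, equation \eqref{eq:generic} gives the same formulas with $k^2$ replaced by $\nu^2$, with $kP_0,kJ_0$ replaced by $P_0,J_0$, and without the terms $P\cdot P$ and $J\cdot P$. Together with appendix \ref{app:density}, we have obtained:

\medskip\noindent
\textbf{(V)} \emph{For every $\mathfrak p$-module $N$, the operators \eqref{eq:LM} represent BMS$_3$ on $Y(N)((\eps))$, with $\eps^2=12/c_2$ and zero modes \eqref{eq:zero}. Irreducible $N$ give irreducible modules, and non-isomorphic irreducible $N$ give non-isomorphic modules.}

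\subsection{Constant orbits}

Suppose that the $P_n$ act on $N$ by zero. Since $\bar\rho_r$ has weight exactly $r+2$, the terms of order $\eps^r$ in \eqref{eq:LM} annihilate any given polynomial for large $r$. The series therefore terminate on every state. Thus \eqref{eq:LM} and \eqref{eq:zero} hold on $Y(N)$ \emph{for all numerical values of $c_1$ and $c_2\neq0$}.

On the subspace $N\otimes1$ we have $M_n=2\pi p_0\,\delta_{n,0}$. For $\nu=k$, we also have $L_{\pm k}=kJ_{\pm1}$ and $L_0=kJ_0-c_1k^2/24$ there. For $m\in I$, the operator $L_m$ is $\eps^{-1}x_m$ plus terms that do not raise the polynomial degree. By the Poincar\'e--Birkhoff--Witt theorem, $Y(N)$ is the module induced from the rest-frame states $N\otimes1$. The three families of \cite{MM}, with reference angular momentum $j_0$, correspond to the following choices:
\begin{enumerate}
\item For generic $\nu$, take $N=\mathbb C$ with $J_0=2\pi j_0+c_1\nu^2/24$.
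\item For $\nu=k$ and $2\pi j_0=-c_1k^2/24$, take the trivial module.
\item For $\nu=k$ and any other $j_0$, take the $sl_2$ Verma module with lowest $J_0$ eigenvalue $h=(2\pi j_0+c_1k^2/24)/k$.
\end{enumerate}
For $m\in I$, the operator $M_m$ is a nonzero multiple of $\p/\p x_{-m}$ plus higher derivatives. So every nonzero submodule meets $N\otimes1$, and $Y(N)$ is irreducible exactly when $N$ is, in line with \cite{CGLZZ}. In particular, the third family is reducible precisely when $-2h$ is a positive integer.

The evolution operator now factorizes without any approximation:
\begin{equation}\label{eq:evol}
e^{-\beta M_0+i\xi L_0}=e^{-2\pi\beta p_0+i\xi L_0|_{N\otimes1}}\prod_{m\in I,\ m>0}\exp\frac{-\beta\,a_{-m}a_m+i\xi(x_{-m}a_m+x_ma_{-m})}{m^2-\nu^2}.
\end{equation}
After rescaling the variables, each factor is the planar system of \cite{MM}, with a quadratic potential and a rotation by the angle $m\xi$. Their quadratic Hamiltonian and angular momentum are therefore exact on all constant BMS$_3$ orbits, including the conical excesses with $\nu^2>1$. In contrast to the Virasoro case, the ground-state energy needs no shift.

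\subsection{Non-constant orbits}

For $\nu=k$ and nonzero Poincar\'e momentum, the supermomentum has the monodromy \eqref{eq:mono} with $c=c_2$. Timelike momenta describe the neighbouring constant orbits. Null momenta describe the parabolic non-constant orbits, and spacelike momenta describe the hyperbolic ones.

By (V), every irreducible massless or tachyonic module of the Poincar\'e algebra thus gives an irreducible BMS$_3$ module for a non-constant orbit, to all orders in $1/c_2$. Its dynamics is again explicit. The oscillator factors in \eqref{eq:evol} are unchanged, and the prefactor is replaced by the evolution of one Poincar\'e particle under the oscillator-free terms of \eqref{eq:zero}.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the higher-loop quantization around a constant coadjoint orbit is controlled by a finitely generated slice algebra. For the Virasoro algebra, this is the enveloping algebra of the stabilizer, and the Hamiltonian is free in suitable variables. For BMS$_3$, the analogous realization is exact at finite central charges on constant orbits. This settles the perturbative question on unbounded orbits raised in \cite{MM}: the spectrum of excitations is one-loop exact, while the energy of the exceptional Virasoro states with $k\geq2$ has the corrections displayed in \eqref{eq:main}. The same construction produces modules for non-constant orbits.

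The results have definite limits. The Virasoro realization is a formal series in $c^{-1/2}$, and we have not proved its convergence. The non-constant orbits are reached by expanding around the exceptional ones, so we make no claim at a fixed finite distance from them. We have worked with operators and have not constructed a measure for the path integral. Finally, \eqref{eq:evol} is an operator identity, and it does not remove the infrared divergences of the BMS$_3$ trace discussed in \cite{MM,CJPRS}.

It would be interesting to extend the recursion to $W$-algebras, where the conical surplus solutions have stabilizers of higher rank. The main new ingredient would be a version of \eqref{eq:bianchi} for nonlinear commutation relations.

\appendix

\section{Normal-ordered series}\label{app:series}

Let $X$ be a homogeneous series bounded by $d$. If the annihilators in one of its terms are fixed, the total degree of the creators is bounded, so only finitely many terms are possible. The same holds with creators and annihilators exchanged. A given state of $N\otimes F$ is killed by all but finitely many monomials in the annihilators. Hence $X$ acts on it by a finite sum. The coefficients of $X$ can be recovered from its action on $B\otimes F$, by induction on the number of annihilators.

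Let $X'$ be bounded by $d'$, and expand $XX'$ by Wick's theorem. A given monomial can be divided in finitely many ways between the uncontracted factors of $X$ and $X'$. For each division, the contracted annihilators of $X$ have bounded total degree. Every coefficient of $XX'$ is thus a finite sum, and $XX'$ is bounded by $d+d'$. This product represents the composition of operators, so it is associative.

In $\delta^*\eta$, a given monomial receives contributions only from the finitely many $i$ for which it contains $a(e^i)$. The bound increases by one. All these bounds are independent of the arguments, so the operations of section \ref{sec:all} map cochains to cochains.

For section \ref{sec:bms}, let $f$ and $g$ be series of fixed degree and weight. A given state of $Y(N)$ depends on finitely many $x_m$. A monomial of $f$ can contribute to the action of $f$ or $\nabla f$ on it only if all its factors but one are taken from a finite set. The index of the last factor is then fixed by the degree, so only finitely many monomials contribute. Likewise, each monomial of $\{f,g\}$ comes from finitely many monomials of $f$ and $g$. On any given state, \eqref{eq:nabla} therefore reduces to the same identity for polynomials.

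\section{Irreducibility}\label{app:density}

Write $V=V(N)$ and fix $r\geq1$. We give the operators on $V/\eps^rV$ the topology of pointwise convergence, with $V/\eps^rV$ discrete. Thus an operator lies in the closure of a set if, on every finite collection of states, it agrees with some member of the set. The closure of a subalgebra is a subalgebra.

Let $\mathcal F$ be the algebra generated by $\eps$, the oscillators and $\sigma(\s)$. Let $\mathcal E$ be the algebra generated by $\eps$, $\eps\rho(\m)$ and $\rho(\s)$. By appendix \ref{app:series}, every normal-ordered series in \eqref{eq:rec} acts as an element of $\overline{\mathcal F}$. In particular $\mathcal E\subset\overline{\mathcal F}$.

The closed subalgebra $\overline{\mathcal E+\eps\overline{\mathcal F}}$ contains $a(u)=\eps\rho(u)-\eps\varrho(u)$. It therefore contains $Q(y)$, which is a limit of oscillator polynomials. By \eqref{eq:Q}, it also contains $\sigma(y)$. Hence
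\begin{equation}
\overline{\mathcal F}=\overline{\mathcal E+\eps\overline{\mathcal F}} .
\end{equation}
Substituting this equality into itself and using $\eps^r=0$ gives $\overline{\mathcal E}=\overline{\mathcal F}$.

Since $r$ is arbitrary, every closed $\mathcal E$-submodule $V'\subset V$ is stable under $\mathcal F$. Suppose that $N$ is irreducible. Then $N\otimes F$ is irreducible under $\mathcal F$, because the annihilators map any nonzero state to a nonzero state of $N\otimes\ket0$. Let $\eps^d$ be the lowest order occurring in a nonzero $V'$. The coefficients at this order fill $N\otimes F$, and closedness gives $V'=\eps^dV$. This proves irreducibility after inverting $\eps$.

Applying $\overline{\mathcal E}=\overline{\mathcal F}$ to $V(N)\oplus V(N')$ shows that an intertwiner commutes with $\mathcal F$. It maps Fock vacua to Fock vacua, and is induced by a $\mathcal W$-linear map $N[[\eps]]\to N'[[\eps]]$. The converse is immediate, which proves (II).

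A continuous intertwiner defined after inverting $\eps$ maps $V(N)$ into $V(N')$ once it is multiplied by a power of $\eps$. If $N$ and $N'$ are irreducible $\s$-modules, the leading coefficient of a nonzero intertwiner is then an isomorphism $N\to N'$. This gives the non-isomorphism statement in (IV).

For (V), take $\mathcal F$ to be generated by $\eps$, $a_m$, $x_m$ and $\mathfrak p$. Take $\mathcal E$ to be generated by $\eps$, by $\eps M_m$ and $\eps L_m$ for $m\in I$, and by the remaining generators with their constant terms subtracted. Since $\p_c=-\frac{\eps^3}{24}\p_\eps$, we have $\eps M_m\equiv a_m$ and $\eps L_m\equiv x_m$ modulo $\eps$. The remaining generators reduce to nonzero multiples of $P_n$ and $J_n$, plus quadratic series in $a_m$ and $x_m$. The argument above applies with $\mathbb C[x_m]$ in place of $F$.

\end{document}
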